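\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\fI}{f_{\mathrm{Ind}}}
\newcommand{\dreg}{d_{\mathrm{reg}}}
\DeclareMathOperator{\Bad}{Bad}

\begin{document}
\title{Tight bounds for induced $C_4$-free subgraphs with large average degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\fI(s,k)$ be the average degree needed to force an induced $C_4$-free subgraph of average degree at least $k$ in a $K_{s,s}$-free graph. We prove that
\[\fI(s,k)=\binom{s+k^2}{s}^{\Theta(1)}\]
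uniformly for all $s,k\ge2$. The order of the exponent was previously known only for $s$ sufficiently large in terms of $k$. We also prove that $\fI(s,k)\le C^sk^{3s+3}$, which improves the bound $k^{Cs^3}$ of Du, Gir\~ao, Hunter, McCarty and Scott.

As an application, we show that every graph with average degree at least $C^k$ has a $C_4$-free subgraph with average degree at least $k$. This improves the bound $k^{Ck^2}$ of Montgomery, Pokrovskiy and Sudakov.
\end{abstract}
\maketitle

\section{Introduction}

Thomassen~\cite{Tho} conjectured in 1983 that every graph of sufficiently large average degree has a subgraph whose girth and average degree are both large. K\"uhn and Osthus~\cite{KO} proved this for girth six, by showing that average degree doubly exponential in $k$ forces a $C_4$-free subgraph of average degree at least $k$. (Throughout, \emph{$H$-free} means having no subgraph isomorphic to $H$, induced or not.) Montgomery, Pokrovskiy and Sudakov~\cite{MPS} lowered the required degree to $k^{O(k^2)}$, and showed that it is at least $k^{3-o(1)}$.

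To find an \emph{induced} subgraph of this kind, one has to exclude large complete bipartite graphs. Let $\fI(s,k)$ be the least integer $D$ such that every $K_{s,s}$-free graph with average degree at least $D$ has an induced $C_4$-free subgraph with average degree at least $k$. This number exists by theorems of McCarty~\cite{McC} and of Kwan, Letzter, Sudakov and Tran~\cite{KLST}. Du, Gir\~ao, Hunter, McCarty and Scott~\cite{DGHMS} gave the first explicit bound, $\fI(s,k)\le k^{O(s^3)}$. They also gave lower bounds of $k^{\Omega(s)}$ for fixed $s$, of $k^{\Omega(k)}$ for $s=k$, and of $s^{\Omega(k^2)}$ for fixed $k$.

Later work concentrated on the last of these ranges. For $s$ sufficiently large in terms of $k$, Gir\~ao and Hunter~\cite{GH} proved that $\fI(s,k)\le s^{5000k^4}$, and Hunter, Milojevi\'c, Sudakov and Tomon~\cite{HMST} improved this to $s^{1000k^2}$. Our main theorem determines $\fI(s,k)$, up to a constant factor in the exponent, with no restriction on $s$ or $k$.

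\begin{theorem}\label{thm:main}
There are constants $c,C>0$ such that for all $s,k\ge2$,
\[\binom{s+k^2}{s}^{c}\le \fI(s,k)\le\binom{s+k^2}{s}^{C}.\]
\end{theorem}

In other words, $\log \fI(s,k)$ has order $s\log(2k^2/s)$ when $s\le k^2$, and order $k^2\log(2s/k^2)$ when $s\ge k^2$. For example, $\fI(k,k)=k^{\Theta(k)}$ and $\fI(k^2,k)=2^{\Theta(k^2)}$. When $s$ is fixed, we can locate the exponent to within a factor of about two.

\begin{theorem}\label{thm:smalls}
The following bounds hold.
\begin{enumerate}[(a)]
\item There is a constant $C$ such that $\fI(s,k)\le C^sk^{3s+3}$ for all $s,k\ge2$.
\item For fixed $s\ge3$ and $k\to\infty$, we have $\fI(s,k)\ge k^{3s/2-3-o(1)}$.
\end{enumerate}
\end{theorem}

In both upper bounds, the induced subgraph that we find is also triangle-free.

\subsection{Further applications}
The main difficulty in these problems comes from graphs with very uneven degrees. Our central step removes this difficulty at a cost that is only exponential in $k$. It needs no excluded subgraph.

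\begin{theorem}\label{thm:reduction}
There are constants $C$ and $\lambda$ such that for all $k\ge2$ and $D\ge1$, every graph with average degree at least $(2^kD)^C$ has an induced subgraph $H$ such that either
\begin{itemize}
\item $H$ is $\{C_3,C_4\}$-free and $d(H)\ge k$; or
\item $d(H)\ge D$ and $\Delta(H)\le\lambda d(H)$.
\end{itemize}
\end{theorem}

The closest earlier result is a dichotomy of Hunter, Milojevi\'c, Sudakov and Tomon~\cite{HMST2}. In it the second outcome is a subgraph with $d$ vertices and $\Omega_k(d^2)$ edges, where $d$ is the average degree of the host graph. That result is sharp in $d$ for fixed $k$, whereas we need to control the dependence on $k$. This control also gives a better bound in the original theorem of K\"uhn and Osthus.

\begin{corollary}\label{cor:noninduced}
There is a constant $C$ such that for all $k\ge2$, every graph with average degree at least $C^k$ has a bipartite $C_4$-free subgraph with average degree at least $k$.
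\end{corollary}

As in \cite{DGHMS,GH}, we treat almost regular graphs and lopsided bipartite graphs separately. The main new tool is Lemma~\ref{lem:ramsey}, an Erd\H{o}s--Szekeres type argument for hypergraphs, which takes the place of the theorem of F\"uredi used in \cite{DGHMS}. Other borrowed ideas are credited where they are used.

Sections~\ref{sec:notation} and~\ref{sec:prelim} contain notation and preliminary lemmas, and Section~\ref{sec:hyper} contains the hypergraph lemma. We prove the upper bounds, including Theorem~\ref{thm:reduction}, in Section~\ref{sec:upper}, the lower bounds in Section~\ref{sec:lower}, and Corollary~\ref{cor:noninduced} in Section~\ref{sec:cor}. Section~\ref{sec:end} lists what remains open.

\section{Notation}\label{sec:notation}

Graphs are finite and simple, $\log$ is to base $2$, and $s,k\ge2$ are integers. We write $d(G)$ and $\Delta(G)$ for the average and maximum degree of $G$. For vertex sets $U$ and $W$, not necessarily disjoint, $e(U,W)$ is the number of pairs $(u,w)\in U\times W$ with $uw\in E(G)$. We write $N(T)$ for the \emph{common} neighbourhood of a set $T$. By Tur\'an's theorem we mean the fact that an $n$-vertex graph of average degree $d$ has an independent set of size at least $n/(d+1)$.

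A graph is \emph{$k$-poor} if it has no induced $\{C_3,C_4\}$-free subgraph with average degree at least $k$. A graph is \emph{balanced} if it has an edge and none of its subgraphs has larger average degree. If $G$ is balanced and $d=d(G)$, then $d\ge1$, the minimum degree is at least $d/2$, and $G$ is $d$-degenerate. In particular $G$ is $\lfloor2d\rfloor$-colourable. Every graph with an edge has a balanced induced subgraph of no smaller average degree.

A family of sets is \emph{linear} if any two of its members share at most one element. The \emph{shadow} of a family is the graph whose edges are the pairs contained in some member.

\section{Preliminary lemmas}\label{sec:prelim}

We use the K\H{o}v\'ari--S\'os--Tur\'an theorem~\cite{KST} in the following form, which stays efficient when $\theta$ is close to $1$.

\begin{lemma}\label{lem:kst}
Let $G$ be $K_{s,s}$-free and let $0<\theta\le1$. If $|W|\ge2s\theta^{-s}$, then at most $2s^2/\theta$ vertices have at least $\theta|W|$ neighbours in $W$. Consequently, $e(U,W)\le2\theta|U||W|$ whenever $|U|,|W|\ge2s^2\theta^{-s}$.
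\end{lemma}
\begin{proof}
Suppose that $T$ is a set of $t>2s^2/\theta$ such vertices. By convexity,
\[\sum_{w\in W}\binom{|N(w)\cap T|}{s}\ge|W|\frac{(\theta t-s)^s}{s!}\ge|W|\Big(1-\frac1{2s}\Big)^s\frac{\theta^st^s}{s!}\ge s\binom ts.\]
So some $s$ vertices of $T$ have $s$ common neighbours, a contradiction. For the second statement, note that $e(U,W)\le\theta|U||W|+(2s^2/\theta)|W|$ and $2s^2/\theta\le\theta|U|$.
\end{proof}

The next two lemmas are known in essentially this form. They refine arguments from \cite{JS,DGHMS,GH}, and versions with a constant degree ratio appear in \cite{HMMS}, where they are credited to Gir\~ao. We give proofs for completeness.

\begin{lemma}\label{lem:reg}
There is a constant $\lambda\ge2$ with the following property. If $L\ge2$ and $G$ is a graph with an edge and with $\Delta(G)\le Ld(G)$, then $G$ has an induced subgraph $H$ with $\Delta(H)\le\lambda d(H)$ and $d(H)\ge d(G)/(\log L)^2$.
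\end{lemma}
\begin{proof}
We use induction on $q=\lceil\log L\rceil$. If $L\le\lambda$ take $H=G$, so suppose $L>\lambda$. We may assume that $G$ is balanced, with $n$ vertices and average degree $d$. It suffices to find an induced subgraph $G'$ with
\begin{equation}\label{eq:step}
d(G')\ge d/(16q)\quad\text{and}\quad\Delta(G')\le21qd.
\end{equation}
Indeed, put $L'=336q^2$. If $\lambda$ is large, then $L'\le L/2$ and $16q(\log L')^2\le(\log L)^2$, so we can apply induction to $G'$ and $L'$.

Let $V_0$ be the set of vertices of degree at most $2d$, and for $1\le i<q$ let $V_i$ be the set of vertices with degree in $(2^id,2^{i+1}d]$. Then $|V_0|\ge n/2$ and $|V_i|\le n/2^i$. As the minimum degree is at least $d/2$, some $i$ has $e(V_0,V_i)\ge nd/(4q)$. If $i=0$, take $G'=G[V_0]$.

Otherwise, let $W$ consist of the vertices of $V_i$ with at most $16qd$ neighbours in $V_i$. Since $G$ is balanced, $|V_i\setminus W|\le|V_i|/(16q)$, and hence $e(V_0,W)\ge nd/(8q)$. Form $Z$ by keeping each vertex of $V_0$ independently with probability $p=2^{-i}$. Let $W'$ consist of the vertices of $W$ with at most $4d+1$ neighbours in $Z$. Given that one particular neighbour of $w\in W$ lies in $Z$, Markov's inequality shows that $w\in W'$ with probability at least $1/2$. Thus $\E\,e(Z,W')\ge pnd/(16q)$, while $\E|Z\cup W'|\le2pn$. So for some outcome, $G'=G[Z\cup W']$ satisfies \eqref{eq:step}.
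\end{proof}

Fix this $\lambda$ for the rest of the paper. Call $H$ \emph{almost regular} if $\Delta(H)\le\lambda d(H)$, and let $\dreg(G)$ be the largest average degree of an almost regular induced subgraph of $G$.

\begin{lemma}\label{lem:split}
Let $G$ be balanced with average degree $d$, and let $L\ge2$. Then at least one of the following holds.
\begin{enumerate}[(i)]
\item $d\le16\,\dreg(G)\,(\log(128Ld))^2$.
\item There are disjoint non-empty sets $A,B\subset V(G)$ such that $A$ is independent, $|A|\ge L|B|$, and every vertex of $A$ has between $d/4$ and $2d$ neighbours in $B$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $n=|V(G)|$ and let $B$ be the set of vertices of degree greater than $8Ld^2$, so that $|B|\le n/(8Ld)$. At least $n/2$ vertices have degree at most $2d$. If $n/4$ of these have at least $d/4$ neighbours in $B$, then they contain an independent set $A$ of size at least $n/(8d)$, and (ii) holds. Otherwise $n/4$ of them have at least $d/4$ neighbours outside $B$. Then $F=G-B$ has $d(F)\ge d/16$ and $\Delta(F)\le128Ld\cdot d(F)$, so Lemma~\ref{lem:reg} gives (i).
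\end{proof}

The following is a version of the deletion lemmas in \cite{DGHMS,GH}.

\begin{lemma}\label{lem:deletion}
Let $H$ be $k$-poor and almost regular, with maximum degree $\Delta\ge2\lambda k$. Let $\eps=1/(64\lambda^4k^3)$. Then there are $U,W\subset V(H)$ with $|U|=|W|=\Delta$ and $e(U,W)>\eps\Delta^2$.
\end{lemma}
\begin{proof}
Suppose not, and let $n=|V(H)|$. Then $e(N(u),N(v))\le\eps\Delta^2$ for all vertices $u,v$. So $H$ has at most $\eps n\Delta^2/6$ triangles and at most $\eps n\Delta^3/8$ four-cycles. Put $x=2\lambda k$, and keep each vertex independently with probability $p=x/\Delta$. In expectation we keep $pn$ vertices, and they span at least $p^2n\Delta/(2\lambda)=kpn$ edges.

Now delete every vertex lying on a surviving cycle of length $3$ or $4$. Each edge that we lose is an edge of such a cycle, or joins such a cycle to a vertex outside it. (A chord of a four-cycle is an edge of a triangle.) The expected number of lost edges is therefore at most
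\[\sum_{Q}p^{|Q|}|Q|(1+x)\le2x\Big(\frac{\eps x^2}2+\frac{\eps x^3}2\Big)pn\le2\eps x^4pn=\frac k2pn,\]
where $Q$ ranges over the triangles and four-cycles of $H$. Some outcome leaves an induced $\{C_3,C_4\}$-free subgraph with average degree at least $k$, a contradiction.
\end{proof}

Our last preliminary lemma turns linear families into induced subgraphs. The sampling in its first part is as in \cite{DGHMS}.

\begin{lemma}\label{lem:sample}
Let $G$ be $k$-poor, and let $A,B\subset V(G)$ be disjoint, with $A$ independent. Let $\LL$ be a linear family of independent $k$-subsets of $B$. Suppose that each $Y\in\LL$ has a common neighbour $a_Y\in A$ with at most $h$ neighbours in $B$.
\begin{enumerate}[(i)]
\item If $G$ is $h$-degenerate, then $|\LL|\le(4kh)^k|B|$.
\item If $B$ is independent, then $|\LL|\le2^h|B|$.
\end{enumerate}
\end{lemma}
\begin{proof}
Given an independent set $B'\subset B$, say that $Y\in\LL$ is \emph{exposed} if $N(a_Y)\cap B'=Y$. The vertices $a_Y$ with $Y$ exposed are distinct, and together with $B'$ they induce a bipartite $C_4$-free graph. If more than $|B'|$ sets were exposed, this graph would have average degree at least $k$. So at most $|B'|$ sets are exposed.

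For (ii), let $B'$ be a uniformly random subset of $B$. Each $Y$ is exposed with probability at least $2^{-h}$, and the bound follows.

For (i), orient $G[B]$ with all out-degrees at most $h$. Select each vertex of $B$ independently with probability $p=1/(4kh)$, and let $B'$ consist of the selected vertices with no selected out-neighbour. Then $B'$ is independent. A set $Y$ is exposed provided that its vertices are selected, and that none of their out-neighbours and no other neighbour of $a_Y$ is selected. As $Y$ is independent, this has probability at least $p^k(1-p(k+1)h)\ge p^k/2$. Hence $p^k|\LL|/2\le\E|B'|\le|B|/2$.
\end{proof}

\section{A Ramsey-type hypergraph lemma}\label{sec:hyper}

A \emph{system} on a finite set $B$ is a non-empty finite family $(S_a)_{a\in A}$ of subsets of $B$, with repetitions allowed. For $X\subset B$, let $\deg(X)$ be the number of $a\in A$ with $X\subset S_a$, and write $\deg(v)=\deg(\{v\})$. A \emph{$j$-packing} consists of a non-empty set $P\subset A$ and $j$-sets $Y_a\subset S_a$ for $a\in P$, such that $|Y_a\cap Y_{a'}|\le1$ for all distinct $a,a'\in P$. Its \emph{density} is $|P|/|\bigcup_{a\in P}Y_a|$.

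\begin{lemma}\label{lem:ramsey}
Let $j\ge1$ and $\ell\ge0$ be integers, and let $r=2^{j+\ell}$. Let $\eta,T,\Lambda\ge1$ satisfy $\Lambda>T$ and $\Lambda\ge\eta r^{6\ell}$. Suppose that $(S_a)_{a\in A}$ is a system on $B$ such that
\begin{itemize}
\item $|S_a|\ge r$ for every $a\in A$;
\item $\deg(X)\le T$ for every $\ell$-set $X\subset B$; and
\item $|A|\ge\Lambda^{3^{j+\ell}}|B|$.
\end{itemize}
Then the system has a $j$-packing of density at least $\eta$.
\end{lemma}

The proof imitates the Erd\H{o}s--Szekeres bound on Ramsey numbers~\cite{ES}, with pairs coloured according to whether their degree is large or small. An element that forms many pairs of large degree lets us reduce $\ell$. An element that forms few is set aside, and is added to the packing at the end. We always examine an element of maximum degree. This ensures that the elements set aside are few in total, so that adding them does little harm to the density.

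\begin{proof}
We use induction on $\ell$. For $\ell=0$ the hypotheses are contradictory, since they give $|A|=\deg(\varnothing)\le T<\Lambda\le|A|$. So let $\ell\ge1$, and note that $r\ge4$, $r\ge j+1$ and $\Lambda\ge\eta r^6$. By shrinking the sets, we may assume that $|S_a|=r$ for all $a$. For $1\le i\le j$ put
\[r_i=2^{j+\ell-i},\qquad\rho_i=\Lambda^{3^{j+\ell-i}},\qquad T_i=\Lambda\rho_iT_{i-1},\]
where $T_0=1$. Then $T_j\le\Lambda^{j+3^{j+\ell}/2}\le\Lambda^{3^{j+\ell}-1}$.

For $t\ge1$, say that distinct $a,a'\in A$ \emph{$t$-clash} if $S_a\cap S_{a'}$ contains a pair of degree at most $t$. Each $a$ $t$-clashes with at most $r^2t-1$ others. So every $A'\subset A$ has a subset of size at least $|A'|/(r^2t)$ with no $t$-clash.

For each $a\in A$ we run the following process, starting from $U_1=S_a$. At step $i\le j$, choose $v_i\in U_i$ of maximum degree, and let
\[N_i=\{y\in U_i\setminus\{v_i\}:\deg(\{v_i,y\})>T_i\}.\]
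If $|N_i|\ge r_i$, stop and say that $a$ has \emph{type $i$}. Otherwise put $U_{i+1}=U_i\setminus(N_i\cup\{v_i\})$. In that case $|U_{i+1}|\ge r-r_1-\dots-r_i=r_i$, so the process is well defined. If it does not stop in $j$ steps, then $a$ has type $j+1$. Choose $i$ such that the set $A^*$ of indices of type $i$ has size at least $|A|/r$.

\smallskip
\textbf{Case 1:} \emph{$i=j+1$.} For $a\in A^*$ let $Y_a=\{v_1,\dots,v_j\}$. Every pair in $Y_a$ has degree at most $T_j$, so any subset of $A^*$ with no $T_j$-clash gives a $j$-packing. There is such a subset of size at least $|A|/(r^3T_j)\ge\Lambda|B|/r^3\ge\eta|B|$, as required.

\smallskip
\textbf{Case 2:} \emph{$i\le j$.} Put $t=T_{i-1}$. For $a\in A^*$, write $I_a=\{v_1,\dots,v_{i-1}\}$, $x_a=v_i$ and $N_a=N_i$. By construction,
\begin{enumerate}[(P1)]
\item every pair in $I_a\cup N_a$ that meets $I_a$ has degree at most $t$;
\item $\deg(v)\ge\deg(x_a)\ge\deg(y)$ for all $v\in I_a$ and $y\in N_a$;
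\item $\deg(\{x_a,y\})>T_i$ for all $y\in N_a$.
\end{enumerate}
For $D\in\{1,2,4,\dots\}$, let $A_D=\{a\in A^*:D\le\deg(x_a)<2D\}$, and put
\[V_D=\bigcup_{a\in A_D}I_a,\qquad E_D=\{(x_a,y):a\in A_D,\ y\in N_a\}.\]
By (P2), every $v\in V_D$ has $\deg(v)\ge D$, so $\sum_DD|V_D|\le2\sum_v\deg(v)=2r|A|$. The sets $E_D$ are disjoint, so (P3) gives $\sum_DT_i|E_D|\le r^2|A|$. These two sums total at most $2r^3|A^*|$. We can therefore fix $D$ with $m:=|A_D|>0$ and
\begin{equation}\label{eq:level}
D|V_D|+T_i|E_D|\le2r^3m.
\end{equation}
Note that $2D>T_i$ by (P3). Put $\eta'=\eta r^6$.

\begin{claim}\label{cl:local}
If $A'\subset A_D$ and $|A'|\ge m/2$, then the system $(N_a)_{a\in A'}$ has a $(j-i+1)$-packing of density at least $\eta'$ whose index set has no $t$-clash.
\end{claim}
\begin{proof}
Take $A''\subset A'$ of size at least $m/(2r^2t)$ with no $t$-clash. For $x\in B$, let $A(x)=\{a\in A'':x_a=x\}$ and $B(x)=\bigcup_{a\in A(x)}N_a$. By \eqref{eq:level} we have $\sum_x|B(x)|\le|E_D|\le2r^3m/T_i$. So for some $x$, the set $A(x)$ is non-empty and
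\[\frac{|A(x)|}{|B(x)|}\ge\frac{T_i}{4r^5t}=\frac{\Lambda\rho_i}{4r^5}\ge\rho_i.\]
Consider the system $(N_a)_{a\in A(x)}$ on $B(x)$. Its sets have size at least $r_i$. Each $(\ell-1)$-set $X\subset B(x)$ lies in at most $T$ of them, because $X\cup\{x\}$ is an $\ell$-set. Also $\Lambda\ge\eta'r_i^{6(\ell-1)}$. So the induction hypothesis applies with $j-i+1$, $\ell-1$ and $\eta'$ in place of $j$, $\ell$ and $\eta$.
\end{proof}

We now combine such packings greedily, starting from $P=Z=\varnothing$. Call $a\in A_D$ \emph{blocked} if $N_a$ meets $Z$, or if $a$ $t$-clashes with a member of $P$. While at least $m/2$ indices are unblocked, apply Claim~\ref{cl:local} to them. Add the indices of the resulting packing to $P$, and add the elements of its sets $Y_a$ to $Z$. Members of $P$ are blocked, so the process ends. Packings from different rounds use disjoint sets of elements. Thus, at the end, $(Y_a)_{a\in P}$ is a packing, $P$ has no $t$-clash, and $|Z|\le|P|/\eta'$.

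By (P2), each element of $Z$ has degree less than $2D$. Also $2D>T_i\ge\Lambda^2t\ge\eta'r^2t$. Counting the blocked indices gives
\[m/2\le2D|Z|+r^2t|P|\le4D|P|/\eta'.\]
Hence $|V_D|\le16r^3|P|/\eta'$ by \eqref{eq:level}. The $j$-sets $I_a\cup Y_a$, for $a\in P$, therefore cover at most $17r^3|P|/\eta'\le|P|/\eta$ elements.

It remains to check that these sets form a packing. Suppose that the sets belonging to distinct $a,a'\in P$ share a pair $X$. Since $a$ and $a'$ do not $t$-clash, $\deg(X)>t$. By (P1), $X$ avoids both $I_a$ and $I_{a'}$. So $X\subset Y_a\cap Y_{a'}$, which is impossible.
\end{proof}

\section{Proof of the upper bounds}\label{sec:upper}

\subsection{The case of small $s$}
Here we do not need Lemma~\ref{lem:ramsey}. We adapt to the induced setting an argument from \cite{KO,MPS}, in which a small maximal linear family lets one pass to the neighbourhood of a vertex.

\begin{proposition}\label{prop:KO}
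Let $G$ be $k$-poor, $K_{s,s}$-free and $h$-degenerate. Put $\sigma=2s^2(8k)^s$ and $K=k^2(4kh)^k$. Let $A,B\subset V(G)$ be disjoint and non-empty, with $A$ independent. If every vertex of $A$ has between $(2k)^s\sigma$ and $h$ neighbours in $B$, then $|A|<sK^s|B|$.
\end{proposition}
\begin{proof}
For $j=0,\dots,s$ we find distinct $b_1,\dots,b_j\in B$ and non-empty sets $A_j\subset A$ and $B_j\subset B\setminus\{b_1,\dots,b_j\}$ with the following properties. Every $a\in A_j$ is adjacent to $b_1,\dots,b_j$ and has at least $(2k)^{s-j}\sigma$ neighbours in $B_j$, and
\[|A_j|/|B_j|\ge K^{-j}|A|/|B|.\]
This suffices, since $|A_s|<s$ and $|B_s|\ge1$. We start with $A_0=A$ and $B_0=B$.

Given $j<s$, let $\LL$ be a maximal linear family of independent $k$-subsets of $B_j$ that each have a common neighbour in $A_j$. Let $\Gamma$ be its shadow. By Lemma~\ref{lem:sample}(i), $\sum_b|N_\Gamma(b)|\le k^2|\LL|\le K|B_j|$.

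Take $a\in A_j$ and put $S=N(a)\cap B_j$, so that $|S|\ge\sigma$. By maximality, every $k$-subset of $S$ contains an edge of $G$ or of $\Gamma$. By Tur\'an's theorem, $(G\cup\Gamma)[S]$ has average degree at least $|S|/k-1$. By Lemma~\ref{lem:kst} with $\theta=1/(8k)$, the graph $G[S]$ has average degree at most $|S|/(4k)$. So some $b(a)\in S$ has at least $|S|/(2k)$ neighbours in $\Gamma[S]$.

By averaging, there is a vertex $b_{j+1}$ such that $A_{j+1}=\{a\in A_j:b(a)=b_{j+1}\}$ is non-empty and has size at least $|N_\Gamma(b_{j+1})||A_j|/(K|B_j|)$. We take $B_{j+1}=N_\Gamma(b_{j+1})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smalls}(a)]
Let $C$ be large, and suppose that $G$ is $K_{s,s}$-free and $k$-poor with average degree $d\ge C^sk^{3s+3}$. We may assume that $G$ is balanced. Lemma~\ref{lem:deletion}, together with Lemma~\ref{lem:kst} for $\theta=\eps/2$, gives
\[\dreg(G)\le2s^2(128\lambda^4k^3)^s.\]
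Apply Lemma~\ref{lem:split} with $L=sK^s$, where $K=k^2(8kd)^k$. We have $d/4\ge(2k)^s\sigma$, so Proposition~\ref{prop:KO} with $h=2d$ excludes outcome (ii). Since $\log(128Ld)=O(ks\log d)$, outcome (i) gives
\[d/(\log d)^2\le C_1^sk^{3s+2}\]
for an absolute constant $C_1$. The left side is increasing for $d\ge8$, and at $d=C^sk^{3s+3}$ it is $\Omega\big(C^sk^{3s+2}/(s\log C)^2\big)$. This is a contradiction when $C$ is large.
\end{proof}

\subsection{Reduction to almost regular graphs}
To apply Lemma~\ref{lem:ramsey}, we must avoid $k$-sets with many common neighbours. We do this by working inside one neighbourhood at a time, an idea that is also used in \cite{GH,HMST2,HMMS}.

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Let $C$ be large, and suppose that $G$ is $k$-poor with $\dreg(G)\le D$ and average degree $d\ge(2^kD)^C$. We may assume that $G$ is balanced. Put
\[\eta=2(8kd)^k,\quad\Lambda=4^{6k^2}\eta,\quad L=\Lambda^{9^k},\quad t=D(\log(5d))^2,\quad r=2k^216^k.\]
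We have $\log(128Ld)=O(9^kk\log d)$, and both $2^k$ and $D$ are at most $d^{1/C}$. So for large $C$,
\begin{equation}\label{eq:large}
16D(\log(128Ld))^2<d\quad\text{and}\quad16t^2r^2<d.
\end{equation}
Thus Lemma~\ref{lem:split} provides sets $A$ and $B$ as in its outcome (ii). Moreover,
\begin{equation}\label{eq:sparse}
\text{every induced subgraph $F$ with at most $5d$ vertices has $d(F)\le t$.}
\end{equation}
Indeed, if $d(F)\ge1$ then $\Delta(F)\le5d\cdot d(F)$, and Lemma~\ref{lem:reg} applies.

Call a $k$-subset of $B$ \emph{popular} if it has more than $2d$ common neighbours in $A$.

\begin{claim}\label{cl:unpopular}
For each $a\in A$, there is an independent set $S_a\subset N(a)\cap B$ of size at least $4^k$ that contains no popular set.
\end{claim}
\begin{proof}
By \eqref{eq:sparse} and Tur\'an's theorem, $N(a)\cap B$ contains an independent set $U$ with $d/(8t)\le|U|\le2d$. At most $2d$ vertices of $A$ have more than $2t$ neighbours in $U$, since otherwise $U$ and $\lceil2d\rceil$ of them would violate \eqref{eq:sparse}. So for each popular $Y\subset U$, we can fix a common neighbour $a_Y\in A$ with at most $2t$ neighbours in $U$.

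By \eqref{eq:large} we have $|U|>2tr^2$. Let $R$ be a uniformly random $r$-subset of $U$. The expected number of popular sets $Y\subset R$ such that $a_Y$ has at least $k$ neighbours in $R\setminus Y$ is at most
\[|U|^k(2t)^k(r/|U|)^{2k}=(2tr^2/|U|)^k<1.\]
Fix $R$ for which there is no such $Y$, and let $\LL$ be a maximal linear family of popular subsets of $R$. Lemma~\ref{lem:sample}(ii), with $R$ in place of $B$ and $h=2k$, gives $|\LL|\le4^kr$. So the shadow of $\LL$, as a graph on $R$, has average degree at most $k^24^k$. By Tur\'an's theorem it has an independent set $S_a$ of size at least $4^k$. By the maximality of $\LL$, the set $S_a$ contains no popular set.
\end{proof}

In the system $(S_a)_{a\in A}$, every $k$-set has degree at most $2d$. We apply Lemma~\ref{lem:ramsey} with $j=\ell=k$ and $T=2d$, and obtain a $k$-packing of density at least $\eta$. Its sets form a linear family of independent $k$-sets, each with a common neighbour in $A$. Lemma~\ref{lem:sample}(i), with their union in place of $B$ and $h=2d$, shows that the density is at most $(8kd)^k<\eta$. This is a contradiction.
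\end{proof}

\subsection{Dense graphs}
From now on, let $M=\binom{s+k^2}{s}$. The next proposition follows the outline of the induced embedding theorem in \cite{HMST}. We use dependent random choice, find an independent set whose $k$-subsets have many private common neighbours, and finish greedily. Two changes give a bound polynomial in $M$ for all $s\ge k$. We use the density threshold $s/(s+k^2)$, and we find the independent set by a direct count.

\begin{proposition}\label{prop:dense}
Let $s\ge k$, and let $G$ be $K_{s,s}$-free. Suppose that $U,W\subset V(G)$ satisfy $|U|=|W|=n$ and $e(U,W)\ge\eps n^2$, where $\eps>0$ and $\eps^{2k}n\ge M^{32}$. Then $G$ is not $k$-poor.
\end{proposition}
\begin{proof}
Take a prime $q$ with $k\le q\le2k$, and put $m=kq\le2k^2$. The $q^2$ lines $\{(i,\alpha+\beta i):1\le i\le k\}$, for $\alpha,\beta\in\mathbb F_q$, form a linear family of $k$-sets on $m$ points. Let $\LL$ consist of $m$ of them. The incidence graph of $\LL$ is bipartite and $C_4$-free, with average degree $k$. We will find an induced copy of it.

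We have $M\ge\binom{s+k^2}2\ge2(s+k^2)$ and $M\ge\binom{k+k^2}k\ge k^k$. Hence
\[m\le M,\qquad2m+1\le M^2,\qquad(2m)^k\le k^{4k}\le M^4.\]
Let $\theta=s/(s+k^2)$ and $p=1-\theta$. The largest of the $s+k^2+1$ terms in the binomial expansion of $(\theta+p)^{s+k^2}$ is $M\theta^sp^{k^2}$. So $\theta^sp^{k^2}\ge M^{-2}$, and in particular $\theta^s\ge M^{-2}$ and $p^m\ge M^{-4}$.

For a vertex set $S$ with $|S|\ge M^3$, let $\Bad(S)$ be the set of vertices with at least $\theta|S|$ neighbours in $S$. For smaller $S$, put $\Bad(S)=\varnothing$. Lemma~\ref{lem:kst} gives $|\Bad(S)|\le M^2$. By definition,
\begin{equation}\label{eq:shrink}
|S\setminus N(v)|\ge p|S|\quad\text{whenever $|S|\ge M^3$ and $v\notin\Bad(S)$.}
\end{equation}

\smallskip
\emph{Step 1: dependent random choice} (see \cite{FS}). Choose $2k$ vertices of $W$ independently and uniformly, and consider the set of their common neighbours in $U$. By convexity, its expected size is at least $\eps^{2k}n$. The expected number of its $k$-subsets with fewer than $\sqrt n$ common neighbours is at most $n^k(n^{-1/2})^{2k}=1$. Deleting a vertex from each such subset, we obtain for some outcome a set $Z$ with $|Z|>M^{30}$, all of whose $k$-subsets have at least $\sqrt n\ge M^{16}$ common neighbours.

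\smallskip
\emph{Step 2: an independent set.} Fix a linear order on $V(G)$. For $I\subset Z$ with $|I|\le2m$, a $k$-set $T\subset I$ and a vertex $v\notin I$, put
\[S(I,T,v)=N(T)\setminus\bigcup\{N(u):u\in I\setminus T,\ u<v\}.\]
Say that $I$ \emph{obstructs} $v$ if $v\in\Bad(S(I,T,v))$ for some such $T$. For fixed $I$, there are at most $(2m)^k(2m+1)\le M^6$ different sets $S(I,T,v)$. So $I$ obstructs at most $M^8$ vertices. Call $I$ \emph{clean} if no $v\in I$ is obstructed by $I\setminus\{v\}$.

We claim that $Z$ contains a clean independent set $I$ with $m\le|I|\le2m$. To see this, we count the sequences of $2m$ distinct, pairwise non-adjacent vertices of $Z$. Starting from $S=Z$, repeatedly choose an unused vertex $v\in S\setminus\Bad(S)$, and replace $S$ by $S\setminus N(v)$. By \eqref{eq:shrink}, we always have $|S|\ge p^{2m}|Z|\ge M^{-8}|Z|$. So each step has at least $M^{-8}|Z|-M^2-2m\ge M^{-9}|Z|$ choices, and there are at least $(M^{-18}|Z|^2)^m$ sequences.

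Suppose that the claim fails. From any independent $2m$-subset of $Z$, we can then remove $m$ vertices in turn, each obstructed by the set that remains. Reading the removals backwards shows that there are at most $|Z|^mM^{8m}$ independent $2m$-subsets. So there are at most $(2m)!\,|Z|^mM^{8m}\le(M^{12}|Z|)^m$ sequences. This contradicts $|Z|>M^{30}$, and the claim follows.

\smallskip
\emph{Step 3: the embedding.} For a $k$-set $T\subset I$, let $C_T=\{v:N(v)\cap I=T\}$. This set is obtained from $N(T)$ by removing $N(u)$ for each $u\in I\setminus T$, in increasing order. Just before we remove $N(u)$, the current set is $S(I\setminus\{u\},T,u)$. Since $I$ is clean, \eqref{eq:shrink} applies at each step, and so $|C_T|\ge p^{2m}M^{16}\ge M^8$. The sets $C_T$ are pairwise disjoint. They avoid $I$, because $I$ is independent.

Identify the points of $\LL$ with $m$ vertices of $I$, and go through the lines $T\in\LL$ in turn. Choose $a_T\in C_T$ lying outside $\Bad(C_{T'})$ for every later line $T'$, and then replace each such $C_{T'}$ by $C_{T'}\setminus N(a_T)$. By \eqref{eq:shrink}, every candidate set retains at least $p^mM^8\ge M^4$ vertices. At most $mM^2\le M^3$ vertices are forbidden at each step, so the choice is always possible. The points and the vertices $a_T$ induce the incidence graph of $\LL$.
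\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
If $s\le k$, then $M\ge(k^2/s)^s\ge k^s\ge2^s$, and the bound follows from Theorem~\ref{thm:smalls}(a). So let $s\ge k$, and note that $M\ge k^k\ge2^k$. Let $G$ be $K_{s,s}$-free and $k$-poor. Lemma~\ref{lem:deletion} and Proposition~\ref{prop:dense} show that
\[\dreg(G)<M^{32}(64\lambda^4k^3)^{2k}\le M^{C_1}\]
for an absolute constant $C_1$. Theorem~\ref{thm:reduction} with $D=M^{C_1}$ now gives $d(G)<(2^kM^{C_1})^C=M^{O(1)}$.
\end{proof}

\section{Lower bounds}\label{sec:lower}

Both lower bounds come from the random graph $G(n,p)$, as in \cite{DGHMS}. The expected number of copies of $K_{s,s}$ in $G(n,p)$ is at most $(n^2p^s)^s$. If $n^2p\to\infty$, then the average degree is at least $np/2$ with high probability.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Let $a=\min\{s,k^2\}$ and $x=\max\{s,k^2\}/a$, so that $M\le(2ex)^a\le(2x)^{3a}$. Let $a_0$ be a large constant.

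The graph $K_{s-1,s-1}$ shows that $\fI(s,k)\ge s$, and a $(k-1)$-regular $C_4$-free graph shows that $\fI(s,k)\ge k$. If $a\le a_0$, then $M\le(s+k^2)^a\le\max\{s,k\}^{3a_0}$, and we are done.

Suppose that $a>a_0$. Let $n=\lfloor(2x)^{a/128}\rfloor$ and
\[p=\begin{cases}(2x)^{-1/8}&\text{if }s\le k^2,\\1-\frac14(2x)^{-1/2}&\text{if }s>k^2.\end{cases}\]
In both cases $p\ge n^{-1/2}$. We claim that also
\begin{equation}\label{eq:lower}
p^s\le(2x)^{-a/8}\le n^{-3}\quad\text{and}\quad(1-p^4)^{k^2/32}\le(2x)^{-a/64}\le n^{-2}.
\end{equation}
If $s\le k^2$, the first bound is immediate, and the second holds because $p^4k^2/32=a\sqrt{2x}/64$ and $\sqrt{2x}\ge\ln(2x)$. If $s>k^2$, the first holds because $(1-p)s=a\sqrt{2x}/8$, and the second because $1-p^4\le4(1-p)=(2x)^{-1/2}$.

Counting paths of length two shows that a $C_4$-free graph with average degree at least $k$ has more than $m=k(k-1)$ vertices. Splitting an $m$-set into pairs gives $\binom{m/2}2\ge mk^2/32$ edge-disjoint potential four-cycles. So by \eqref{eq:lower}, the expected number of $m$-sets inducing a $C_4$-free subgraph of $G(n,p)$ is at most $(n(1-p^4)^{k^2/32})^m\le1/n$. The expected number of copies of $K_{s,s}$ is also at most $1/n$. As $a_0$ is large, so is $n$, and we conclude that
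\[\fI(s,k)\ge np/2\ge(2x)^{a/400}\ge M^{1/1200}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smalls}(b)]
Put $p=(\ln k)^6/k^3$, $n=\lfloor(2p)^{-s/2}\rfloor$ and $m=\lceil p^{-4/3}\ln k\rceil$. Then $np=k^{3s/2-3-o(1)}$, and $G(n,p)$ is $K_{s,s}$-free with probability at least $1-2^{-s^2}$. It suffices to show that, with high probability, it has no induced $C_4$-free subgraph with average degree at least $k$.

We have $mp=o(k)$. So for $u\le m$, a given $u$-set spans at least $ku/2$ edges with probability at most $(eup/k)^{ku/2}\le2^{-ku/2}$. Since $\log n=O_s(\log k)$, a union bound shows that, with high probability, no subgraph on at most $m$ vertices has average degree at least $k$.

For larger sets we use Janson's inequality \cite[Theorem~2.18]{JLR}. It states that $G(m,p)$ is $C_4$-free with probability at most $\exp(-\mu^2/\bar\Delta)$. Here $\mu$ is the expected number of four-cycles, and $\bar\Delta$ is the expected number of ordered pairs of four-cycles, possibly equal, that share an edge. We have $\mu=\Theta(m^4p^4)=\Omega(m(\ln k)^3)$. Since $mp^2=o(1)$ and $m^2p^3=o(1)$, we also have
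\[\bar\Delta=O(m^4p^4+m^5p^6+m^6p^7)=O(\mu).\]
A union bound over at most $n^m$ sets shows that, with high probability, every $m$-set spans a four-cycle.
\end{proof}

\section{Corollary on non-induced subgraphs}\label{sec:cor}

\begin{proof}[Proof of Corollary~\ref{cor:noninduced}]
Every graph has a bipartite subgraph with at least half of its edges. So it suffices to show that $d(G)\le2^{O(k)}$ whenever $G$ is bipartite and has no $C_4$-free subgraph with average degree at least $k$. Such a graph is $k$-poor.

Let $H$ be an almost regular induced subgraph of $G$, with $n$ vertices and maximum degree $\Delta\ge1$. Then $H$ has at least $n\Delta/(2\lambda)$ edges and at most $n\Delta^3/8$ four-cycles. Keep each edge independently with probability $p=\Delta^{-2/3}/\lambda$, and then delete an edge from every surviving four-cycle. The expected number of remaining edges is at least
\[\frac{pn\Delta}{2\lambda}-\frac{p^4n\Delta^3}8\ge\frac{n\Delta^{1/3}}{4\lambda^2}.\]
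Hence $\Delta^{1/3}/(2\lambda^2)<k$, and so $\dreg(G)<(2\lambda^2k)^3$. Theorem~\ref{thm:reduction} with $D=(2\lambda^2k)^3$ completes the proof.
\end{proof}

\section{Concluding remarks}\label{sec:end}

\begin{itemize}
\item Corollary~\ref{cor:noninduced} does not settle whether a polynomial bound holds in the non-induced problem. The truth now lies between $k^{3-o(1)}$ and $C^k$. A polynomial bound would follow if $2^k$ could be replaced by $k$ in Theorem~\ref{thm:reduction}. Our proof does not give this, since the Ramsey-type argument of Lemma~\ref{lem:ramsey} needs sets of exponential size.

\item The constants $c$ and $C$ in Theorem~\ref{thm:main} do not match, and we have not optimised them. For fixed $s$, Theorem~\ref{thm:smalls} places the exponent of $k$ between $3s/2-3$ and $3s+3$. The factor of two comes from the gap between the densities $n^{-2/s}$ and $n^{-1/s}$ in the probabilistic lower bound and the K\H{o}v\'ari--S\'os--Tur\'an upper bound for $K_{s,s}$-free graphs. Closing it may therefore require progress on the Zarankiewicz problem.

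\item It is shown in \cite{DGHMS} that $K_{s,s}$-free graphs of average degree $h^{Cs^3}$ contain an induced subdivision of $K_h$. Combining the case $s=2$ of that result with Theorem~\ref{thm:smalls}(a) improves this to $h^{O(s)}$, uniformly in $s$ and $h$. For fixed $s$, a sharper bound was obtained in \cite{HMMS}.
\end{itemize}

\end{document}
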